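\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Analysis of the Adaptive Sketch for K-Core Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-core decomposition scores each vertex of a graph by how well connected
its surroundings are. Esfandiari, Lattanzi and Mirrokni showed that an adaptive
sample of $O(n\log^2 n/\epsilon^2)$ edges determines all the scores within a
factor $1-2\epsilon$. We give a short, self-contained proof of their theorem,
for the same algorithm and the same constants. A vertex of coreness $k$ is
assigned one fixed set of exactly $k$ edges, and each side of the approximation
guarantee follows from one set inclusion. The proof also shows that the sketch
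has only $O(n\log n/\epsilon^2)$ edges.
\end{abstract}

\section{Introduction}

Many tasks in graph mining begin by separating the dense parts of a network
from the sparse ones. A standard tool is the $k$-core, the largest subgraph of
minimum degree at least $k$. All cores can be found by repeatedly deleting
vertices of low degree~\cite{MB83}, but this procedure keeps the whole graph in
memory.

Esfandiari, Lattanzi and Mirrokni~\cite{ELM18} replaced the graph by a sketch of
near-linear size. They sample edges at a rate that doubles in every round. A
vertex is labeled once it survives long enough in the peeling of a sample, and
from then on it is protected from deletion. Their main
theorem~\cite[Theorem~3.7]{ELM18} says that, with probability $1-2/n$, the
labels are $(1-2\epsilon)$-approximate and the space is
$O(n\log^2 n/\epsilon^2)$. The difficulty is the protected set: it is random,
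and it keeps other vertices alive longer than ordinary peeling would.

\medskip
\noindent{\bf Our Contributions.}
We prove this theorem from two observations. First, peeling gives each vertex a
\emph{witness}, a set of edges whose size equals the value of the vertex and
which serves for both the upper and the lower bound. Second, the sketch never
assigns a label larger than one it assigned in an earlier round, whatever the
samples are. For the approximation guarantee, this is all that we need to know
about the protected vertices.

The original proof first locates the coreness of the vertices labeled in each
round~\cite[Lemma~3.4]{ELM18}, and then repeats both halves of that argument to
bound the labels~\cite[Lemma~3.5]{ELM18}. It uses two minimal counterexamples,
two families of subgraphs, and a lemma comparing protected peeling with coreness
in an auxiliary graph. Here the first stage and the comparison lemma are not
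needed, and there is no induction over rounds. What remains is a pair of
symmetric inclusions between witnesses, together with one binomial tail bound.

The conclusion is also stronger. The space is $O(n\log n/\epsilon^2)$, which is
tight for this algorithm, and the samples of different rounds need not be
independent.

\medskip
\noindent{\bf Related Work.}
The algorithm is from~\cite{ELM18}. So is the idea of taking a union bound only
over sets defined by the cores and the peeling order of the input. Our witnesses
merge these two families into one.

The closest short argument that we know is Tatti's~\cite[Section~4]{Tat21}. It
concerns a different algorithm, which peels the full graph once using estimated
degrees. Tatti examines the first vertex of a set to be deleted by the exact or
the approximate peeling, and we use the same classical step. He also clips his
estimator to make it monotone, which is similar in spirit to our second
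observation. His proof uses two families of sets and a concentration bound for
an estimator whose rate depends on the sample. It involves no protected vertices
and does not give a sketch of near-linear size.

Ghaffari and Koo~\cite{GK25} show that coreness is robust to sampling at a fixed
rate, and Mitrovi\'c, Pan and Sheu~\cite{MPS26} analyze fixed-threshold peeling
on a single sample. To apply such results to the sketch one must still account
for the protected set. Farach-Colton and Tsai~\cite{FT16} approximate the
largest coreness in a stream, and Ghaffari, Lattanzi and
Mitrovi\'c~\cite{GLM19} reduce the number of parallel rounds. King, Thomo and
Yong~\cite{KTY23} give a sublinear-time algorithm based on sampling neighbors.
Their time bound sums a geometric series over the sampling rates, as our space
bound does. The square-root form of the tail bound goes back to
Okamoto~\cite{Oka59}.

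\section{Preliminaries}

We fix the notation for cores and then recall the two models used in
Section~\ref{sec:models}.

\medskip
\noindent{\bf Approximate $k$-core.}
Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices and $m$ edges, and let
$\epsilon\in(0,1]$. We write $\log$ for $\log_2$. The \emph{coreness} $C(v)$ is
the largest $k$ such that $v$ lies in a subgraph of minimum degree at least $k$.
A \emph{$(1-\delta)$-approximate core labeling} gives each $v$ a label between
$(1-\delta)C(v)$ and $C(v)$.\footnote{This is the guarantee proved
in~\cite{ELM18}. The definition printed there uses the interval
$[C(v),C(v)/(1-\delta)]$, which is obtained by dividing the labels by
$1-\delta$.}

\medskip
\noindent{\bf MapReduce model.}
In the model of~\cite{KSV10} there are $m^{1-\eta}$ machines with $m^{1-\eta}$
words each, for a small constant $\eta>0$. The cost is the number of
communication rounds.

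\medskip
\noindent{\bf Streaming.}
The edges arrive one at a time, in an order fixed in advance. Here and
elsewhere, space is counted in words and excludes the input.

\section{Sketching $k$-Cores}\label{sec:sketch}

We first describe the sketch, then bound its error, and finally bound its size.

The subroutine is Algorithm~\ref{alg:peel}, called
\emph{ExclusiveCorenessLabeling} in~\cite{ELM18}. It peels a graph $H$ while
protecting a set $\Lambda$. The \emph{order} of a run lists the vertices as they
are deleted, followed by those of $\Lambda$. The values $\ell$ are nondecreasing
along this order. For $\Lambda=\emptyset$ this is the classical peeling
algorithm, and $\ell$ is the coreness in $H$~\cite{MB83}.

\begin{algorithm}[ht]
\caption{$\mathrm{Peel}(H,\Lambda)$}\label{alg:peel}
\begin{algorithmic}[1]
\STATE $\ell(v)\leftarrow\infty$ for all $v\in\Lambda$
\FOR{stage $s=0,1,\dots,n-1$}
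  \WHILE{some remaining vertex $v\notin\Lambda$ has degree at most $s$}
    \STATE $\ell(v)\leftarrow s$, and delete $v$
  \ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

The sketch is Algorithm~\ref{alg:sketch}. Its parameters are
\[
T=\frac{192\log n}{\epsilon^2},\qquad k_j=\frac{2n}{2^j},\qquad
p_j=\min\Big\{1,\frac{T}{k_j}\Big\}.
\]
The last round $J$ is the first one with $p_J=1$, so $J\le\log n$ and there are
at most $n$ rounds. Call a number $x\ge0$ \emph{admissible in round $j$} if
$x\ge T$ or $p_j=1$.

\begin{algorithm}[ht]
\caption{The sketch of~\cite{ELM18}}\label{alg:sketch}
\begin{algorithmic}[1]
\STATE $\Lambda_0\leftarrow\emptyset$
\FOR{$j=0,1,\dots,J$}
  \STATE let $R_j$ contain each edge of $G$ independently with probability $p_j$
  \STATE store the graph $H_j$ on $V$ formed by the edges of $R_j$ with an
         endpoint outside $\Lambda_j$
  \STATE $\ell_j\leftarrow\mathrm{Peel}(H_j,\Lambda_j)$
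  \FOR{each $v\notin\Lambda_j$ such that $\ell_j(v)$ is admissible in round $j$}
    \STATE $b(v)\leftarrow\min\{\ell_j(v)/p_j,\ 2k_j\}$, and give $v$ the label
           $(1-\epsilon)b(v)$
  \ENDFOR
  \STATE $\Lambda_{j+1}\leftarrow$ the set of all vertices labeled so far
\ENDFOR
\end{algorithmic}
\end{algorithm}

This is Algorithm~2 of~\cite{ELM18}, with its two cases $\ell_j(v)\le2T$ and
$\ell_j(v)>2T$ written as a minimum. Tossing coins for the edges inside
$\Lambda_j$ and then discarding them does not change $H_j$.\footnote{The
pseudocode in~\cite{ELM18} tacitly assumes that doubling $p_0$ reaches exactly
$1$. In that case the two algorithms coincide. In general we truncate the last
rate at $1$. One may instead increase $T$ by a factor less than $2$ so that no
truncation occurs, and our proofs apply unchanged.}

We begin with the only probabilistic statement that we need. It is a Chernoff
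bound, proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:conc}
Fix a round $j$ and a set $F\subseteq E$. Let $X=|F\cap R_j|$ and $\mu=p_j|F|$.
With probability at least $1-2n^{-21}$, the following hold for every $x$
admissible in round $j$:
\begin{itemize}
\item[(i)] if $X\ge x$ then $\mu\ge(1-\epsilon)x$;
\item[(ii)] if $X\le x$ then $\mu\le(1+\epsilon)x$;
\item[(iii)] $X\le2\mu+T$.
\end{itemize}
\end{lemma}

The next lemma supplies the sets to which we apply it.

\begin{lemma}\label{lem:wit}
In a run of $\mathrm{Peel}(H,\Lambda)$, every $v\notin\Lambda$ has a
\emph{witness}: a set $W$ of exactly $\ell(v)$ edges of $H$ at $v$ such that,
for every edge $vu$ of $H$,
\[
u\text{ comes after }v\quad\Longrightarrow\quad vu\in W
\quad\Longrightarrow\quad \ell(u)\ge\ell(v).
\]
\end{lemma}

\begin{proof}
Let $s=\ell(v)$. When stage $s$ begins, $v$ has at least $s$ edges, because
$s=0$ or $v$ survived stage $s-1$. They all lead to vertices of value at least
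$s$. When $v$ is deleted, at most $s$ of them remain, namely those leading to
later vertices. Take any set of size $s$ between these two sets of edges.
\end{proof}

Fix a run of $\mathrm{Peel}(G,\emptyset)$ and witnesses $W(v)$ for it, so that
$|W(v)|=C(v)$. For the space bound, let $E_j$ be the union of the sets $W(u)$
with $C(u)\le4k_j$. None of these sets depends on the samples. Call the samples
\emph{good} if, in every round $j$, the conclusions of Lemma~\ref{lem:conc} hold
for $E_j$ and for all the sets $W(v)$.

Let $W_j(v)$ denote a witness in the run $\mathrm{Peel}(H_j,\Lambda_j)$, so that
$|W_j(v)|=\ell_j(v)$. We bound the error by comparing the two witnesses of a
suitable vertex.

\begin{lemma}\label{lem:acc}
If the samples are good, then
$(1-\epsilon)b(v)\le C(v)\le(1+\epsilon)b(v)$ for every vertex $v$.
\end{lemma}

\begin{proof}
\emph{Left inequality.}
Let $w$ be the first vertex in the order of $G$ with $b(w)\ge b(v)$. It is no
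later than $v$, so $C(w)\le C(v)$. Let $j$ be the round that labels $w$, and let
$wu\in W_j(w)$. If $u$ was labeled in a round $i<j$, then
$b(u)\ge k_i\ge2k_j\ge b(w)$. Otherwise, since $\ell_j(u)\ge\ell_j(w)$, round
$j$ labels $u$ too, and again $b(u)\ge b(w)$. By the choice of $w$, the vertex
$u$ comes after $w$ in the order of $G$. Hence
\[
W_j(w)\ \subseteq\ W(w)\cap R_j .
\]
Lemma~\ref{lem:conc}(i) with $F=W(w)$ and $x=\ell_j(w)$ now gives
\[
C(v)\ge C(w)\ge(1-\epsilon)\ell_j(w)/p_j\ge(1-\epsilon)b(w)\ge(1-\epsilon)b(v).
\]

\emph{Right inequality.}
Let $j$ be any round with $v\notin\Lambda_j$, and let $w$ be the first vertex in
the order of $H_j$ with $C(w)\ge C(v)$. It is no later than $v$, so
$\ell_j(w)\le\ell_j(v)$ and $w\notin\Lambda_j$. In particular $H_j$ contains all
edges of $R_j$ at $w$. If $wu\in W(w)$ then $C(u)\ge C(w)$, so $u$ comes after
$w$ in the order of $H_j$. Hence
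\[
W(w)\cap R_j\ \subseteq\ W_j(w).
\]
Lemma~\ref{lem:conc}(ii) with $F=W(w)$ now gives
\[
C(v)\le C(w)\le(1+\epsilon)x/p_j
\qquad\text{for every $x\ge\ell_j(v)$ admissible in round $j$.}
\]
Let $r$ be the round that labels $v$. Taking $j=r$ and $x=\ell_r(v)$ gives
$C(v)\le(1+\epsilon)\ell_r(v)/p_r$. If $r>0$ then $\ell_{r-1}(v)<T$, and taking
$j=r-1$ and $x=T$ gives $C(v)\le(1+\epsilon)2k_r$. If $r=0$, this last bound
holds because $C(v)<n$. The smaller of the two bounds is $(1+\epsilon)b(v)$.
\end{proof}

The size of the sketch follows from its accuracy.

\begin{lemma}\label{lem:space}
If the samples are good, then $H_0,\dots,H_J$ have at most $17nT$ edges in
total.
\end{lemma}

\begin{proof}
An edge of $H_j$ has an endpoint $v\notin\Lambda_j$. Then $b(v)\le2k_j$, so
$C(v)\le4k_j$ by Lemma~\ref{lem:acc}. The endpoint $u$ that comes first in the
order of $G$ has $C(u)\le C(v)$, and the edge lies in $W(u)$. Thus all edges of
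$H_j$ lie in $E_j\cap R_j$. By Lemma~\ref{lem:conc}(iii), the total is at most
\[
\sum_{j=0}^{J}\big(2p_j|E_j|+T\big)
\ \le\ nT+2T\sum_{u\in V}\ \sum_{j\le J:\ C(u)\le4k_j}\frac{C(u)}{k_j}
\ \le\ 17nT,
\]
because the terms of each inner sum double with $j$ and are at most $4$.
\end{proof}

Combining the last two lemmas gives the main theorem of~\cite{ELM18}, with a
better space bound.

\begin{theorem}\label{thm:main}
With probability at least $1-n^{-17}\ge1-2/n$, Algorithm~\ref{alg:sketch}
outputs a $(1-2\epsilon)$-approximate core labeling and uses
$O(n\log n/\epsilon^2)$ space in total.
\end{theorem}

\begin{proof}
There are at most $n$ rounds and $n+1$ sets per round, so the samples fail to be
good with probability at most $n(n+1)\cdot2n^{-21}\le n^{-17}$. If they are
good, Lemma~\ref{lem:acc} gives
\[
(1-2\epsilon)C(v)\le\frac{1-\epsilon}{1+\epsilon}\,C(v)
\le(1-\epsilon)b(v)\le C(v).
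\]
Lemma~\ref{lem:space} bounds the number of stored edges. Peeling takes linear
space, and each vertex needs only its label and the round that labeled it.
\end{proof}

The proof never uses independence between rounds. The space bound is tight for
this algorithm: if $G$ has minimum degree at least $T$, then every vertex has at
least $T$ stored edges in the round that labels it, for a total of at least
$nT/2$.

\section{MapReduce and Streaming Algorithms}\label{sec:models}

The two applications in~\cite{ELM18} follow from Theorem~\ref{thm:main} as they
do there. The streaming bound improves by a factor of $\log n$.

\subsection{MapReduce algorithm}

In round $j$, the machines holding the edges receive $\Lambda_j$ and sample
their shares of $H_j$. One machine collects $H_j$, peels it and computes
$\Lambda_{j+1}$. If $m=\Omega(n^{1+\gamma})$ and $\eta$ is small enough, each
machine has $n^{1+\Omega(1)}$ words. Then $H_j$ fits on one machine, and
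$\Lambda_j$ can be broadcast along a tree of constant depth.

\begin{corollary}
Fix $\epsilon\in(0,1]$ and $\gamma>0$. If $m=\Omega(n^{1+\gamma})$, then
$O(\log n)$ MapReduce rounds suffice to compute a $(1-2\epsilon)$-approximate
core labeling with probability at least $1-n^{-17}$.
\end{corollary}

\subsection{Semi-streaming algorithm}

When an edge arrives, we toss its coins for all rounds. We maintain the graphs
$H_j$ that Algorithm~\ref{alg:sketch} would build from these coins on the
current prefix of the stream. As noted in~\cite{ELM18}, this is possible because
the protected sets only grow.

\begin{corollary}
With probability at least $1-n^{-15}$, one pass and $O(n\log n/\epsilon^2)$
space suffice to maintain a $(1-2\epsilon)$-approximate core labeling after
every insertion.
\end{corollary}

\begin{proof}
Let primes denote the state after an insertion. We check that
$\Lambda_j\subseteq\Lambda'_j$ implies $\Lambda_{j+1}\subseteq\Lambda'_{j+1}$
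for $j<J$. Suppose that $\Lambda_{j+1}=\{u:\ell_j(u)\ge T\}$ is nonempty, and
let $w$ be its first vertex in the order of $H'_j$. It suffices to show that
$\ell'_j(w)\ge T$. This is clear if $w\in\Lambda'_j$. Otherwise
$w\notin\Lambda_j$, and the edges of $W_j(w)$ belong to $H'_j$ and lead into
$\Lambda_{j+1}$. So $W_j(w)\subseteq W'_j(w)$ and $\ell'_j(w)\ge\ell_j(w)\ge T$.

Thus $\Lambda_j\subseteq\Lambda'_j$ for all $j$, and every edge of $H'_j$ is
either the new edge or an edge of $H_j$. We can therefore rebuild
$H'_0,H'_1,\dots$ in turn from the stored edges. Now apply
Theorem~\ref{thm:main} to each of the at most $n^2$ prefixes.
\end{proof}

\section{Conclusions and future works}

The accuracy of the adaptive sketch depends only on how many edges each round
samples from $n$ fixed sets. This gives a short proof of its guarantee and
determines its worst-case size up to a constant factor. We leave open whether a
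different one-pass algorithm can reach the same accuracy in less space.

\appendix
\section{Concentration bounds}\label{app:conc}

We use the following form of the Chernoff bound, which goes back
to~\cite{Oka59}. If $X$ is binomial with mean $\mu$ and $t>0$, then
\begin{equation}\label{eq:tail}
\Pr\big[\,|\sqrt X-\sqrt\mu\,|>t\,\big]\le2e^{-t^2}.
\end{equation}
For completeness, here is a derivation. The case $\mu=0$ is trivial. Otherwise,
for $y>0$ put $z=\sqrt{y/\mu}$. Markov's inequality bounds $\Pr[X\ge y]$ when
$y\ge\mu$, and $\Pr[X\le y]$ when $y\le\mu$, by
\[
z^{-y}\,\mathbb E[z^X]\le e^{y(1/z-1)}\,e^{\mu(z-1)}
=e^{-(\sqrt y-\sqrt\mu)^2}.
\]
Take $\sqrt y=\sqrt\mu\pm t$, noting that the lower deviation is impossible if
$\sqrt\mu\le t$.

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
If $p_j=1$ then $X=\mu$ and all three claims hold. Otherwise
apply~\eqref{eq:tail} with $t=\epsilon\sqrt T/3$, for which $t^2\ge21\ln n$.
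Suppose that $|\sqrt X-\sqrt\mu|\le t$. Every admissible $x$ satisfies
$t\le\epsilon\sqrt x/3$. So $X\ge x$ gives
$\mu\ge(1-\epsilon/3)^2x\ge(1-\epsilon)x$, and $X\le x$ gives
$\mu\le(1+\epsilon/3)^2x\le(1+\epsilon)x$. Finally,
$X\le(\sqrt\mu+t)^2\le2\mu+2t^2\le2\mu+T$.
\end{proof}

\end{document}
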